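# A short proof of unimodality for the Alexander polynomial of a plane MOY graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao and Wu proved that the Alexander polynomial of a plane MOY graph has unimodal coefficients. We give a one-page proof directly from the defining state sum. It uses no spanning trees, no clock moves and no reduction to the trivial colouring. The same computation gives their strict positivity theorem and their spanning tree model. A separate short argument strengthens unimodality to the full trapezoidal property.

## 1. Introduction

### Definitions

A *plane MOY graph* is a finite connected directed graph $G=(V,E)$ embedded in the plane, with a colouring $c:E\to\mathbb Z_{\ge0}$, such that at every vertex

- the incoming edges are consecutive in the cyclic order, and
- the total incoming colour equals the total outgoing colour.

Loops and multiple edges are allowed. We write $\doteq$ for equality up to a power of $t^{1/2}$, and put
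$$[n]=\frac{t^{n/2}-t^{-n/2}}{t^{1/2}-t^{-1/2}}=t^{(n-1)/2}+t^{(n-3)/2}+\dots+t^{-(n-1)/2},\qquad [0]=0.$$

Fix a base edge $e_0$ whose two sides lie in different faces. Call these two faces *marked*, and let $r$ be the head of $e_0$. A *state* sends every edge to its left face, its right face or its head. Every vertex and every unmarked face must receive exactly one edge, and the marked faces must receive none. An edge $e\ne e_0$ has weight
$$t^{-c(e)/2}\ \text{ (left)},\qquad t^{c(e)/2}\ \text{ (right)},\qquad [c(e)]\ \text{ (head)}.$$
The edge $e_0$ is necessarily sent to $r$, and has weight $t^{c(e_0)/2}$.

The *Alexander polynomial* $\Delta_G(t)$ of Bao and Wu [2, 3] is the sum, over all states, of the product of the weights. This is the definition in [10, Definitions 2.2 and 2.3], with each crossing identified with its edge and each circle region with its vertex.

### Known results

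Bao and Wu showed that the coefficients of $\Delta_G$ are nonnegative [2, Theorem 5.3]. Motivated by Fox's trapezoidal conjecture for alternating knots [4], Liao and Wu proved the following.

**Theorem A** ([10, Theorems 1.1 and 1.3]). *Let $G$ be a plane MOY graph with $\Delta_G\neq0$, and write $\Delta_G\doteq\sum_{i=1}^N a_it^i$ with $a_1a_N\ne0$. Then $a_i=a_{N+1-i}$ for all $i$, and*
$$0<a_1\le a_2\le\dots\le a_{\lceil N/2\rceil}.$$

Their proof first reduces to the colouring $c\equiv1$. It then proves a clock theorem for spanning trees and deduces a spanning tree model for $\Delta_G$. Next it divides clock moves into local and global ones, and uses the local moves to partition the trees into rectangular boxes. Finally, a case analysis of global moves in the dual graph shows that all boxes have the same average degree.

I know of no other proof, and the recent paper [12] cites [10] for the result. The log-concavity theorems for special alternating links [6] and flat arrangements [5] concern different polynomials.

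### What is new

Section 2 is a complete proof of Theorem A for arbitrary colourings. We keep Liao and Wu's idea of splitting the sum into boxes with a common centre. The new point is to index a box by the way the faces are assigned to the vertices. Its centre is then determined by the sum of the Alexander numbers of the assigned faces. Every state uses every unmarked face once, so this sum is constant. This one observation replaces both the clock theorem and the analysis of global moves.

The remaining sections are not needed for Theorem A. Section 3 recovers the spanning tree model [10, Theorem 4.1]. Section 4 proves that the coefficients increase strictly, then stay constant, then decrease strictly. This trapezoidal property is defined in [10], but Theorem 1.3 there asserts only unimodality.

The numbering of faces goes back to Alexander [1]. Rescaling by it is a classical device for link diagrams; see also [8]. All proofs below use only standard facts about plane graphs.

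## 2. Proof of Theorem A

**Heights.** There is an integer-valued function $h$ on the faces such that
$$h(\text{right face of }e)-h(\text{left face of }e)=c(e)\qquad\text{for every edge }e.$$
Indeed, a cycle in the dual graph encloses a set of vertices, and the total colour entering this set equals the total colour leaving it. So the prescribed differences sum to zero around every dual cycle.

**Sectors.** We may assume that every vertex has an incoming edge, since otherwise there are no states. Draw the incoming edges at $v$ arriving from below, and number them $e_{v,1},\dots,e_{v,d}$ from left to right. They determine $d+1$ *sectors* at $v$, numbered $0,\dots,d$: the edge $e_{v,k}$ has sector $k-1$ on its left and sector $k$ on its right. Let $h_v(k)$ be the height of the face containing sector $k$. Different sectors may lie in the same face.

**Patterns.** A *pattern* is a set $M$ of sectors that contains

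- exactly one sector in each unmarked face, and none in the marked faces;
- all but two of the sectors at each vertex.

Let $i_v<j_v$ be the two sectors that $M$ omits at $v$, and put
$$n_v(M)=h_v(j_v)-h_v(i_v)\ \ge 0.$$
This is the total colour of the incoming edges between the two omitted sectors. At $r$ the omitted sectors are always the two beside $e_0$, because these lie in marked faces.

**Proposition 1.** *We have*
$$\Delta_G(t)\doteq\sum_{\text{patterns }M}\ \prod_{v\ne r}\,[n_v(M)],\tag{1}$$
*and the parity of $\sum_{v\neq r}n_v(M)$ does not depend on $M$.*

*Proof.* **Step 1. A state is the same as a pattern together with a choice, at each vertex $v$, of an index $k_v$ with $i_v<k_v\le j_v$.**

Given a state, let $e_{v,k_v}$ be the edge sent to $v$. Every other edge entering $v$ is sent left or right; place it in the sector on that side. The occupied sectors form a pattern. The first $k_v-1$ edges occupy all but one of the sectors $0,\dots,k_v-1$, and no other edge can occupy these sectors. Hence $i_v<k_v\le j_v$.

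Conversely, given $M$ and the $k_v$, there is exactly one way to place the remaining edges at $v$ in the sectors of $M$. The edge $e_{v,k}$ goes left if $k\le i_v$ or $k_v<k\le j_v$, and right if $i_v<k<k_v$ or $k>j_v$. The result is a state.

**Step 2. Rescale and telescope.**

If an edge $e$ has height $a$ on its left and $b$ on its right, multiply all its weights by $t^{(a+b)/2}$. Doing this for every edge multiplies $\Delta_G$ by a monomial. Since $c(e)=b-a$, the weights of $e\neq e_0$ become
$$t^a\ \text{ (left)},\qquad t^b\ \text{ (right)},\qquad w(e):=\frac{t^b-t^a}{t^{1/2}-t^{-1/2}}\ \text{ (head)}.$$
An edge sent to a face $f$ now has weight $t^{h(f)}$. Every unmarked face receives exactly one edge, so these weights have the same product in every state. Therefore
$$\Delta_G\doteq\sum_{\text{states}}\ \prod_{v\ne r}w(e_{v,k_v}).\tag{2}$$
By Step 1, for a fixed pattern the $k_v$ vary independently, and $k_r$ has only one possible value. The sum over each $k_v$ telescopes:
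$$\Delta_G\doteq\sum_M\prod_{v\ne r}\frac{t^{h_v(j_v)}-t^{h_v(i_v)}}{t^{1/2}-t^{-1/2}}=\sum_M t^{K(M)/2}\prod_{v\ne r}[n_v(M)],$$
where $K(M)=\sum_{v\ne r}\bigl(h_v(i_v)+h_v(j_v)\bigr)$.

**Step 3. $K(M)$ is constant.**

The omitted sectors are the complement of $M$, and $M$ consists of one sector in each unmarked face. So
$$\sum_{v\in V}\bigl(h_v(i_v)+h_v(j_v)\bigr)=\sum_{\text{all sectors }(v,k)}h_v(k)\;-\sum_{f\text{ unmarked}}h(f).$$
Neither the right side nor the term $v=r$ on the left depends on $M$. Thus $K(M)$ is constant, which proves (1). Finally, $\sum_{v\ne r}n_v(M)\equiv K(M)\pmod 2$. ∎

*Proof of Theorem A.* For $a,b\ge1$ we have the Clebsch–Gordan identity
$$[a][b]=[a+b-1]+[a+b-3]+\dots+[\,|a-b|+1\,].\tag{3}$$
To check it, take $a\ge b$, multiply both sides by $t^{1/2}-t^{-1/2}$, and expand $[b]$ into monomials.

By (3), each nonzero product in (1) is a sum of terms $[n]$ with $n\geq 1$ and $n\equiv1+\sum_{v\ne r}(n_v(M)-1)\pmod 2$. This parity does not depend on $M$. Hence
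$$\Delta_G\doteq b_N[N]+b_{N-2}[N-2]+b_{N-4}[N-4]+\cdots\tag{4}$$
with integers $b_n\ge0$ and $b_N>0$. The right side is symmetric under $t\mapsto t^{-1}$. Read from either end to the middle, its coefficients are
$$b_N,\qquad b_N+b_{N-2},\qquad b_N+b_{N-2}+b_{N-4},\qquad\dots$$
These are positive and nondecreasing. ∎

**Example.** Take vertices $x,y,z$ and edges $x\to y$, $y\to x$, $y\to z$, $z\to x$, $x\to z$, of colours $4,2,2,3,1$ respectively. This graph has an embedding with two bigons $A,B$ and two triangles $P,Q$, where $A,P,Q,B$ have heights $0,2,4,5$. The sectors at $x$ lie in $A,P,B$, and those at $z$ lie in $P,Q,B$. The base edge $x\to y$ marks $A$ and $Q$.

There are two patterns: one gives $P$ to $x$ and $B$ to $z$, and the other does the reverse. Both have $K=11$. So
$$\Delta_G\doteq[5][2]+[2][1]=[6]+[4]+[2],$$
with coefficients $1,2,3,3,2,1$, as in [10, Example 4.7].

**Remark.** For a planar singular knot every $n_v$ is $1$ or $2$. In that case (1) is essentially the state sum of Ozsváth, Stipsicz and Szabó [11].

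## 3. The spanning tree model

An *arborescence* is a spanning tree of $G$ whose edges are all directed away from $r$.

**Theorem B.** *For every plane MOY graph,*
$$\Delta_G\doteq\sum_{T}\prod_{e\in T}w(e),$$
*where $T$ runs over the arborescences. In particular, suppose $c\equiv1$, and write $T=\{e_{v,k_v}:v\neq r\}$. Then $\Delta_G\doteq\sum_T t^{\sum_{v\neq r} k_v}$, which is [10, Theorem 4.1].*

*Proof.* If $c\equiv1$, then $w(e_{v,k})=t^{h_v(0)-1/2}\,t^k$. So the second statement follows from the first.

By (2), it suffices to show that sending a state to $T=\{e_{v,k_v}:v\ne r\}$ is a bijection onto the arborescences. This is the standard bijection of [3] (compare [9]), and we include its proof. We work on the sphere.

In $T$, the vertex $r$ has in-degree $0$ and every other vertex has in-degree $1$. Suppose $T$ contains a cycle, and let $D$ be the open side of the cycle that does not contain the interior of $e_0$. Let $V_D,E_D,F_D$ count the vertices, open edges and faces in $D$. These faces are unmarked, and every vertex or face in $D$ receives an edge in $D$. So $V_D+F_D\le E_D$, contradicting Euler's formula $V_D-E_D+F_D=1$. Thus $T$ is an arborescence.

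Conversely, let $T$ be an arborescence. The duals of the edges outside $T$ form a spanning tree of the dual graph. Deleting the dual of $e_0$ leaves two trees, each of which we root at its marked face. There is exactly one way to match the edges of a rooted tree with incident non-root vertices: send each edge to its end farther from the root. So $T$ comes from exactly one state. ∎

## 4. The full trapezoidal property

**Theorem C.** *In Theorem A there is an index $k\le\lceil N/2\rceil$ such that*
$$a_1<\dots<a_k=\dots=a_{N+1-k}>\dots>a_N.$$

This does not follow just from a decomposition into boxes with a common centre. For instance, $[5]+[1]$ has coefficients $1,1,2,1,1$.

Call a set of integers *gap-free* if it has the form $\{m,m+2,\dots,m+2s\}$ with $s\ge0$. The successive differences of $a_1,\dots,a_{\lceil N/2\rceil}$ are $b_{N-2},b_{N-4},\dots$. So we must show that the set $\{n:b_n>0\}$ in (4) is gap-free.

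We may assume that $|V|>1$, since otherwise $\Delta_G\doteq1$. We may also assume that all colours are positive. Indeed, an edge of colour $0$ has $w(e)=0$ and equal heights on its two sides, so deleting all such edges preserves the sum in Theorem B. Since that sum is nonzero, the remaining graph is connected. By balance it has an edge entering $r$, which we take as the base edge.

Now $n_v(M)\ge1$ for every $v$ and $M$. Let $S(M)$ be the set of $n$ for which $[n]$ occurs when $\prod_{v\ne r}[n_v(M)]$ is expanded by (3). Then $\{n:b_n>0\}=\bigcup_M S(M)$.

**Lemma 2.** *The set $S(M)$ is gap-free. For every choice of signs $\varepsilon_v=\pm1$, it contains*
$$1+\Bigl|\sum_{v\ne r}\varepsilon_v\,(n_v(M)-1)\Bigr|.$$

*Proof.* Start from $[1]$ and multiply by one factor $[b]$ at a time. By (3), each index $a$ is replaced by the gap-free set with endpoints $1+|(a-1)\pm(b-1)|$. This gives the second claim by induction. If the indices $a$ form a gap-free set, then so do the upper endpoints $a+b-1$, and hence so does the union of the new sets. ∎

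Regard each sector as a link joining its vertex to its face. This defines a bipartite multigraph. Call two patterns *adjacent* if their symmetric difference is a single simple cycle in this multigraph.

Any two patterns $M\neq M''$ are joined by a chain of adjacent patterns. To see this, direct the sectors of $M\setminus M''$ towards their vertices and those of $M''\setminus M$ towards their faces. In-degree equals out-degree at every node, so there is a simple directed cycle. Exchanging sectors along it turns $M$ into an adjacent pattern that is closer to $M''$.

**Lemma 3.** *If $M$ and $M'$ are adjacent, then some element of $S(M)$ and some element of $S(M')$ differ by at most $2$.*

*Proof.* Draw the cycle as a simple closed curve $\gamma$ on the sphere. It meets $G$ only in $\ell$ vertices, none of them $r$, and it crosses $\ell$ distinct unmarked faces once each.

Orient $\gamma$ so that it enters each of its vertices $v$ through a sector $p_v$ of $M$ and leaves through a sector $q_v$ of $M'$. Let $g_v$ be the sector at $v$ omitted by both patterns. Thus $M$ omits $g_v$ and $q_v$, while $M'$ omits $g_v$ and $p_v$. For $v$ on $\gamma$, put
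$$\varepsilon_v=\operatorname{sgn}(q_v-g_v),\qquad\varepsilon'_v=\operatorname{sgn}(p_v-g_v),\qquad\sigma_v=\tfrac12(\varepsilon_v-\varepsilon'_v).$$
So $\sigma_v=1$ if $p_v<g_v<q_v$, $\sigma_v=-1$ if $q_v<g_v<p_v$, and $\sigma_v=0$ otherwise.

Let $D$ be the open side of $\gamma$ that does not contain the interior of $e_0$. It contains no marked face. Interchanging $M$ and $M'$ if necessary, assume that $D$ lies to the left of $\gamma$. We claim that
$$\sum_{v\in\gamma}\sigma_v=1.\tag{5}$$

The proof is an Euler count of the kind used by Kasteleyn [7]. Let $V_D,E_D,F_D$ count the vertices, open edges and faces of $G$ lying entirely in $D$. In the closed disc $\overline D$, the curve $\gamma$ accounts for a further $\ell$ vertices, $\ell$ arcs and $\ell$ partial faces. Euler's formula therefore gives
$$E_D-F_D=V_D+\ell-1.\tag{6}$$

For each vertex $v$, let $x_v$ be the number of its incoming edges in $D$, minus the number of sectors of $M$ at $v$ that lie entirely in $D$. A face crossed by $\gamma$ has its sector of $M$ on $\gamma$. So the sectors of $M$ lying entirely in $D$ correspond bijectively to the faces in $D$, and $\sum_vx_v=E_D-F_D$.

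Clearly $x_v=1$ for $v\in D$ and $x_v=0$ for $v\notin\overline D$. For $v$ on $\gamma$ there are two cases.

- If $p_v<q_v$, then $\gamma$ passes through $v$ from left to right. So $D$ contains the sectors numbered below $p_v$ or above $q_v$, and equally many incoming edges. Hence $x_v=1$ if $g_v$ is one of these sectors, and $x_v=0$ otherwise.
- If $p_v>q_v$, then $D$ contains the $p_v-q_v-1$ sectors strictly between $q_v$ and $p_v$, and $p_v-q_v$ incoming edges. Hence $x_v=2$ if $g_v$ is one of these sectors, and $x_v=1$ otherwise.

In both cases $x_v=1-\sigma_v$. Thus $E_D-F_D=V_D+\ell-\sum_{v\in\gamma}\sigma_v$, and comparison with (6) proves (5).

For $v$ on $\gamma$ we have
$$\varepsilon_vn_v(M)-\varepsilon'_vn_v(M')=h_v(q_v)-h_v(p_v).$$
These differences sum to zero, because $\gamma$ leaves one vertex and enters the next through the same face. For $v$ not on $\gamma$ we have $n_v(M)=n_v(M')$, and we put $\varepsilon_v=\varepsilon'_v=1$. Using (5), we obtain
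$$\sum_{v\ne r}\varepsilon_v(n_v(M)-1)-\sum_{v\ne r}\varepsilon'_v(n_v(M')-1)=-2\sum_{v\in\gamma}\sigma_v=-2.$$
Lemma 2 now supplies the two required elements. ∎

*Proof of Theorem C.* The sets $S(M)$ are gap-free, and all their elements have the same parity. Any two patterns are joined by a chain of adjacent patterns. By Lemma 3, consecutive sets along such a chain have gap-free union. Hence $\bigcup_MS(M)=\{n:b_n>0\}$ is gap-free. ∎
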